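\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Mc}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\dive}{div}

\title[Scattering for NLS with combined nonlinearities]
{Scattering for non-radial 3D NLS with combined nonlinearities:
short-range perturbations and the ground state level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the 3D NLS with a focusing power $\frac73<p\le5$ and a defocusing power $q<p$, for data with non-negative Pohozaev functional and action not exceeding the ground state level. Every such solution either decays or converges exponentially to a ground state standing wave (for $p=5$ we assume $q>\frac53$). Decaying solutions scatter in $H^1$ if $q\ge\frac73$. For $\frac53<q<\frac73$ they scatter if they have finite variance, and scattering holds on a dense $G_\delta$ set of subthreshold $H^1$ data. The exponent $\frac53$ is sharp. The main tool is an interaction Morawetz action which is monotone in spite of the focusing term.
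\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behaviour for large times of the solutions to
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u=|u|^{q-1}u-|u|^{p-1}u,\\
u(0)=u_0\in H^1(\R^3),
\end{cases}
\qquad \tfrac73<p\le5,\quad 1<q<p.
\end{equation}
The leading term is focusing and mass-supercritical, possibly energy-critical. The defocusing term is allowed to be mass-subcritical, in which case it cannot be treated by the small data theory in $H^1$. Set $\beta_s=\frac32(s-1)$ and
\[
K(\phi)=\|\nabla\phi\|_2^2,\qquad
A(\phi)=\frac{\|\phi\|_{q+1}^{q+1}}{q+1},\qquad
B(\phi)=\frac{\|\phi\|_{p+1}^{p+1}}{p+1}.
\]
The problem is locally well-posed \cite{Caz,TVZ}, and the flow conserves the mass $M=\|\cdot\|_2^2$ and the energy $E=\frac12K+A-B$. For $\omega>0$, the action, the Pohozaev functional and the ground state level are
\[
S_\omega=E+\tfrac\omega2M,\qquad G=K+\beta_qA-\beta_pB,\qquad
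m_\omega=\inf\{S_\omega(\phi):\phi\ne0,\ G(\phi)=0\}.
\]
We call a non-negative minimizer a \emph{ground state}. Ground states exist for $p<5$, see \cite[Proposition 2.1]{BDF}. A solution \emph{scatters} forward in time if $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to+\infty$.

\subsection{Known results}
Let
\[
\Ac_\omega^+=\{\phi\in H^1: S_\omega(\phi)<m_\omega,\ G(\phi)\ge0\}.
\]
For $\frac73<q<p<5$, all data in $\Ac^+_\omega$ scatter. This is due to Akahori, Kikuchi, and Nawa \cite{AKN}, and it is the main theorem of Bellazzini, Dinh, and Forcella \cite{BDF}, who proved it by the interaction Morawetz method of Dodson and Murphy \cite{DM}. Cheng \cite{Cheng} treated $q=\frac73$, $p<5$. For $p=5$, radial data were considered by Miao, Xu, and Zhao \cite{MXZ} and by Cheng, Miao, and Zhao \cite{CMZ}; see also Luo \cite{Luo}. The non-radial problem for the pure focusing quintic equation was recently solved by Su and Zhao \cite{SZ}; see also Chung and Han \cite{CH}.

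For $q<\frac73$ we know of no scattering theorem on $\Ac_\omega^+$. For the purely defocusing equation with $\frac53<q<\frac73$, data of finite variance scatter in $L^2$ by Tsutsumi and Yajima \cite{TY}, and in $H^1$ by Burq, Georgiev, Tzvetkov, and Visciglia \cite{BGTV}. Shen and Wu \cite{SW} obtained $L^2$ scattering under weaker weights and for randomized data, and Visciglia \cite{Vis} proved the decay of $L^r$ norms for all $H^1$ data. Combined powers which are all mass-subcritical are studied in weighted spaces in \cite{BFG,BFGV}.

At the ground state level, the single power equation was analysed by Duyckaerts and Roudenko \cite{DR} and by Campos, Farah, and Roudenko \cite{CFR}, and the cubic-quintic equations in \cite{AM,AMZ}. These works rest on a modulation analysis, and therefore on the non-degeneracy of the ground state.

\subsection{Main results and novelties}
We work in the larger class
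\[
\Bc_\omega^+=\{\phi\in H^1\setminus\{0\}: S_\omega(\phi)\le m_\omega,\ G(\phi)\ge0\}.
\]
Statements about $t\to-\infty$ follow by time reversal.

\begin{theorem}\label{thm-decay}
Let $\frac73<p\le5$ and $1<q<p$, with $q>\frac53$ if $p=5$. Let $\omega>0$ and $u_0\in\Bc_\omega^+$. Then the solution to \eqref{NLS} is global and bounded in $H^1$, and exactly one of the following holds.
\begin{itemize}
\item[(a)] $\|u(t)\|_r\to0$ as $t\to+\infty$ for every $2<r<6$, and also for $r=6$ if $p=5$.
\item[(b)] $p<5$, $S_\omega(u_0)=m_\omega$, and there are a ground state $Q$, $\theta\in\R$ and $c,C>0$ such that
\[
\|u(t)-e^{i(\omega t+\theta)}Q\|_{H^1}\le Ce^{-ct},\qquad t\ge0.
\]
\end{itemize}
\end{theorem}

In particular (a) holds on $\Ac_\omega^+$. The second result determines when decay improves to scattering.

\begin{theorem}\label{thm-scat}
Let $p,q,\omega,u_0$ be as in Theorem \ref{thm-decay}.
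\begin{itemize}
\item[(i)] If $q\ge\frac73$, every solution of type {\rm(a)} scatters forward in time.
\item[(ii)] If $\frac53<q<\frac73$, every solution of type {\rm(a)} with $|x|u_0\in L^2$ scatters forward in time. Moreover, $\Ac_\omega^+$ is open in $H^1$, and the data in $\Ac_\omega^+$ which scatter in both time directions form a dense $G_\delta$ subset of it.
\item[(iii)] If $q\le\frac53$, the solution does not scatter, even in $L^2$.
\end{itemize}
\end{theorem}

\subsubsection{Comments on the theorems}
To our knowledge, three parts are new: the range $q<\frac73$, the level $S_\omega=m_\omega$, and the non-radial endpoint $p=5$. Part (iii) is the classical obstruction of \cite{Barab}, included to show that $\frac53$ is sharp.

The estimates of \cite{DM,BDF} give smallness of a time average, which is then combined with the $H^1$ small data theory. This is not available for $q<\frac73$. We construct instead a single bounded interaction action, in the sense of \cite{CKSTT}, which is monotone along the solution. Its derivative is bounded from below in three regimes.
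\begin{itemize}
\item For small functions, the defocusing term and the angular derivatives absorb the focusing term.
\item For large functions away from the ground states, we use a logarithmic average as in \cite{DM} and a localized coercivity as in \cite{BDF}.
\item Near the ground states, we use a discriminant argument in the spirit of Banica \cite{Ban}. Neither uniqueness nor non-degeneracy is needed.
\end{itemize}
The reduction of the interaction identity to $|u|$ goes back to Planchon and Vega \cite{PV}. It is also used in \cite{SZ}, together with a convex weight and a directional Sobolev inequality, for almost periodic solutions of the quintic equation.

\begin{remark}
We do not prove that \emph{every} datum in $\Ac^+_\omega$ scatters when $\frac53<q<\frac73$, nor do we have a counterexample. As far as we know, this question is open even without the focusing term. For every such datum we do obtain decay and weak convergence of $e^{-it\Delta}u(t)$.
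\end{remark}

\begin{remark}
The case $p=5$ uses the main theorem of the preprint \cite{SZ}, quoted in Appendix \ref{app}. The results for $p<5$ do not depend on it.
\end{remark}

\subsection*{Notations}
We write $F_s(u)=|u|^{s-1}u$ and $F=F_q-F_p$. The $L^2$ product is $\langle\cdot,\cdot\rangle$, the unitary Fourier transform is $\Fc$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. We drop the index $\omega$ from $S_\omega$ and $m_\omega$. Implicit constants may depend on $p,q,\omega$ and, when a solution is fixed, on that solution. Finally, $W=(1+|x|^2/3)^{-1/2}$ is the optimizer of the Sobolev inequality $\|\phi\|_6^6\le K(W)^{-2}K(\phi)^3$.

\section{Variational analysis}

Note that $2<\beta_p\le6$ and $0<\beta_q<\beta_p$. Hence all the coefficients of
\[
H:=S-\frac{G}{\beta_p}=\Big(\frac12-\frac1{\beta_p}\Big)K+\Big(1-\frac{\beta_q}{\beta_p}\Big)A+\frac\omega2M
\]
are positive. For $\phi\neq0$ put $\phi_\lambda=\lambda^{3/2}\phi(\lambda\,\cdot)$. Then
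\[
\lambda\partial_\lambda E(\phi_\lambda)=G(\phi_\lambda)=\lambda^2K+\beta_q\lambda^{\beta_q}A-\beta_p\lambda^{\beta_p}B .
\]
The function $\lambda^{-\beta_p}G(\phi_\lambda)$ has negative derivative and changes sign, so it has a unique zero $\Lambda$. Both $\Lambda$ and
\[
\Psi(\phi):=E(\phi_\Lambda)=\max_{\lambda>0}E(\phi_\lambda)
\]
are smooth functions of $(K,A,B)\in(0,\infty)^3$, and
\begin{equation}\label{Psi1}
\Psi+\tfrac\omega2M\ge m,\qquad
\nabla_{(K,A,B)}\Psi=(\tfrac12\Lambda^2,\Lambda^{\beta_q},-\Lambda^{\beta_p}).
\end{equation}
When $(K,A,B)$ stays in a compact subset of $(0,\infty)^3$, the mean value theorem and Taylor's formula at $\lambda=\Lambda$ give
\begin{equation}\label{Psi2}
|\Lambda-1|\lesssim|G|,\qquad 0\le\Psi-E\lesssim G^2 .
\end{equation}
A minimizer $\phi$ for $m$ has $\Lambda=1$ and minimizes $\Psi+\frac\omega2M$ on $H^1\setminus\{0\}$. By \eqref{Psi1} it is a critical point of $S$, that is,
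\begin{equation}\label{ell}
-\Delta\phi+\omega\phi+F(\phi)=0 .
\end{equation}

\begin{lemma}\label{lem-var}
We have $m=\inf\{H(\phi):\phi\ne0,\ G(\phi)\le0\}>0$. If $H(\phi)\le m$, then $G(\phi)\ge0$. For every $\nu>0$ there is $\delta>0$ such that
\begin{equation}\label{coer}
H(\phi)\le m-\nu\quad\Longrightarrow\quad G(\phi)\ge\delta\,(K(\phi)+A(\phi)).
\end{equation}
If $p=5$, then $m=\frac13K(W)$ for every $\omega>0$.
\end{lemma}

\begin{proof}
If $\phi\ne0$ and $G(\phi)\le0$, then $\Lambda\le1$ and $m\le H(\phi_\Lambda)\le H(\phi)$. The last inequality is strict if $G(\phi)<0$. This proves the formula for $m$ and the second claim. For such $\phi$, the Gagliardo--Nirenberg inequality gives $K\le\beta_pB\lesssim\|\phi\|_{H^1}^{p-1}K$, so $m>0$.

For \eqref{coer}, fix $\lambda>1$ with $\lambda^6(m-\nu)\le m$. Then $H(\phi_\lambda)\le m$, so $G(\phi_\lambda)\ge0$. This implies $\beta_pB\le\lambda^{-\kappa}(K+\beta_qA)$ with $\kappa=\beta_p-\max\{2,\beta_q\}>0$, and \eqref{coer} follows.

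Let $p=5$. If $\phi\ne0$ and $G(\phi)\le0$, then $K(\phi)\le\|\phi\|_6^6$, hence $K(\phi)\ge K(W)$ and $H(\phi)\ge\frac13K(W)$. Conversely, take $\phi\in C_c^\infty$ close in $\dot H^1$ to $(1+\eps)W$, so that $K(\phi)<\|\phi\|_6^6$. As $\mu\to\infty$, the functions $\mu^{1/2}\phi(\mu\,\cdot)$ eventually have $G<0$, and $H\to\frac13K(\phi)$ along them.
\end{proof}

If $p=5$ and $u_0\in\Bc^+_\omega$, then $u_0\in\Ac^+_{\omega/2}$. \emph{For $p=5$ we therefore always assume $S(u_0)<m$.}

\begin{lemma}\label{lem-inv}
If $u_0\in\Bc^+_\omega$, then $G(u(t))\ge0$ and $H(u(t))\le S(u_0)$ on the lifespan. The solution is global and bounded in $H^1$. Moreover $\Ac_\omega^+=\{S<m,\ H<m\}$, so this set is open.
\end{lemma}

\begin{proof}
If $G(u(t_0))=0$ for some $t_0$, then $u(t_0)$ is a minimizer. By \eqref{ell} and uniqueness, $u$ is a standing wave and $G(u)\equiv0$. Otherwise $G(u(t))>0$ for all $t$ by continuity. Thus $H(u(t))\le S(u_0)$, which bounds the $H^1$ norm. This gives global existence for $p<5$; for $p=5$ see Lemma \ref{lem-gwp}. The last claim follows from Lemma \ref{lem-var}.
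\end{proof}

\begin{lemma}\label{lem-comp}
Let $p<5$ and $0<M_0<2m/\omega$. Suppose that $f_n\ge0$, $M(f_n)=M_0$, $H(f_n)\to m$ and $G(f_n)\to0$. Then a subsequence of translates of $f_n$ converges in $H^1$ to a ground state.
\end{lemma}

\begin{proof}
If $B(f_n)\to0$, then $K(f_n)+A(f_n)\to0$ and $H(f_n)\to\frac\omega2M_0<m$, which is false. By Lions' lemma we may translate and assume that $f_n\rightharpoonup Q\neq0$ in $H^1$ and almost everywhere. By the Brezis--Lieb lemma,
\[
H(f_n-Q)\to m-H(Q)<m,\qquad G(f_n-Q)\to-G(Q).
\]
Lemma \ref{lem-var} gives $G(f_n-Q)\ge0$ for large $n$. So $G(Q)\le0$, and then $H(Q)\ge m$. Hence $H(f_n-Q)\to0$.
\end{proof}

\section{Scattering criterion}

Here we show that decay implies scattering when $q\ge\frac73$. For an interval $I$, let
\[
\|u\|_{X(I)}=\|\langle\nabla\rangle u\|_{L^\infty_tL^2_x\cap L^2_tL^6_x},\qquad
\|e\|_{N(I)}=\|\langle\nabla\rangle e\|_{L^1_tL^2_x+L^2_tL^{6/5}_x}.
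\]
The Strichartz estimates read $\|u\|_{X(I)}\lesssim\|u(t_0)\|_{H^1}+\|(i\partial_t+\Delta)u\|_{N(I)}$. The $X$ norm controls the $L^r_{t,x}$ norms for $\frac{10}3\le r\le10$. Put $r_s=\frac52(s-1)$. By H\"older's inequality,
\begin{align}
\|F_s(u)\|_{N(I)}&\lesssim|I|^{\frac{5-s}{2(s+1)}}\|u\|_{L^\infty_tH^1_x}^{s-1}\|u\|_{X(I)},&&1<s<5,\label{N1}\\
\|F_s(u)\|_{N(I)}&\lesssim\|u\|_{L^{r_s}_{t,x}}^{s-1}\|u\|_{X(I)},&&\tfrac73\le s\le5.\label{N2}
\end{align}
Let $(s,\mu)$ be $(\frac73,1)$ or $(5,-1)$, and consider the critical equation
\begin{equation}\label{crit}
i\partial_tv+\Delta v=\mu F_s(v).
\end{equation}
We use two known facts.
\begin{itemize}
\item (Dodson \cite{Dod}.) For $(s,\mu)=(\frac73,1)$, every $L^2$ solution is global and satisfies $\|v\|_{L^{10/3}_{t,x}}\le C(M(v))$.
\item (Stability \cite{TVZ,KV}.) For every $C_1$ there is $\eps_1>0$ with the following property. If $i\partial_tu+\Delta u=\mu F_s(u)+e$ on a compact interval $I$, with $\|u\|_{X(I)}\le C_1$ and $\|e\|_{N(I)}\le\eps_1$, then the solution to \eqref{crit} with $v(t_0)=u(t_0)$, $t_0\in I$, satisfies $\|u-v\|_{L^{r_s}_{t,x}(I)}\le1$.
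\end{itemize}

\begin{lemma}\label{lem-boot}
Let $u$ solve \eqref{NLS} on an interval $I\ni t_0$, written as $i\partial_tu+\Delta u=\mu F_s(u)+e$. Assume that $\|u\|_{L^\infty_tH^1_x}\le C_0$, that the solution to \eqref{crit} with $v(t_0)=u(t_0)$ has $\|v\|_{L^{r_s}_{t,x}}\le C_0$, and that
\[
\|e\|_{N(I')}\le\eps\,(1+\|u\|_{X(I')})^5
\]
for all compact $I'\subset I$. If $\eps$ is small in terms of $C_0$, then $\|u\|_{X(I)}\le C(C_0)$.
\end{lemma}

\begin{proof}
Suppose that $t_0\in I'$ and $\|u\|_{X(I')}\le C_1$. If $\eps$ is small in terms of $C_1$, then $\|e\|_{N(I')}\le\min\{1,\eps_1\}$, and so $\|u\|_{L^{r_s}_{t,x}(I')}\le C_0+1$. Split $I'$ into a number of intervals, depending only on $C_0$, on which this norm is small. The Strichartz estimates and \eqref{N2} then give $\|u\|_{X(I')}\le C_2$, where $C_2\geq C_0$ depends only on $C_0$. Take $C_1=2C_2$ and use a continuity argument.
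\end{proof}

\begin{proposition}\label{prop-crit}
Let $q\ge\frac73$. A global solution which is bounded in $H^1$ and satisfies {\rm(a)} scatters forward in time.
\end{proposition}

\begin{proof}
We have
\[
\|u\|_{L^5_{t,x}}\le\|u\|_{L^\infty_tL^4_x}^{1/5}\|u\|_{L^4_tL^{16/3}_x}^{4/5},\qquad
\|u\|_{L^{10}_{t,x}}\le\|u\|_{L^\infty_tL^6_x}^{1/5}\|u\|_{L^8_tL^{12}_x}^{4/5},
\]
and the last factors are controlled by the $X$ norm. For $\frac73<s<5$ we interpolate the first bound with $L^{10/3}_{t,x}$ or $L^{10}_{t,x}$. For $s=p=5$ we use the second bound. By (a) and \eqref{N2},
\[
\|F_s(u)\|_{N(I)}\le\eps(T)(1+\|u\|_{X(I)})^5,\qquad I\subset[T,\infty),\quad\tfrac73<s\le p,
\]
where $\eps(T)\to0$ as $T\to\infty$. Hence $\|u\|_{X([T,\infty))}<\infty$ for large $T$. For $q>\frac73$ this follows by a continuity argument, and for $q=\frac73$ from Lemma \ref{lem-boot} and Dodson's theorem. Now \eqref{N2} shows that $\|F(u)\|_{N([t,\infty))}\to0$, so $e^{-it\Delta}u(t)$ is Cauchy in $H^1$.
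\end{proof}

\section{Decay and convergence to a ground state}

\subsection{A weight function}
For $L\ge1$ let $a_L(x)=(L^2+|x|^2)^{1/2}$. A computation gives
\begin{equation}\label{aL}
D^2a_L(v,v)=\frac{L^2|v|^2+|x\times v|^2}{a_L^3},\qquad
\frac2{a_L}\le\Delta a_L\le\frac3{a_L},\qquad
-\Delta^2a_L=\frac{15L^4}{a_L^7}.
\end{equation}
For a large parameter $J$ we set
\[
a(x)=\frac1J\int_1^{e^J}a_L(x)\,dL,\qquad
\psi(x)=\frac1J\int_1^{e^J}\frac{L^2}{a_L(x)^3}\,dL .
\]
The function $a$ is smooth and even, and all its derivatives of positive order are bounded. Integrate \eqref{aL} in $L$, and use $|D^3a_L|\lesssim L^{-2}$ and $\int_0^\infty|x|^2a_L^{-3}\,dL=1$. This gives, with constants independent of $J$,
\begin{gather}
0\le D^2a\le I,\quad D^2a(0)=I,\quad|D^3a|\lesssim J^{-1},\quad
-\Delta^2a\gtrsim J^{-1}\langle x\rangle^{-7},\label{a1}\\
0\le D^2a-\psi I\le J^{-1}I,\quad0\le\psi\le\psi(0)=1,\quad|\nabla\psi|\le3J^{-1}.\label{a2}
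\end{gather}

For $0\le f\in H^1$ and $y\in\R^3$, define $P(f)=\frac{q-1}{q+1}f^{q+1}-\frac{p-1}{p+1}f^{p+1}$ and
\[
\Gc_y(f)=\int\Big[2D^2a(\nabla f,\nabla f)+\Delta a\,P(f)-\tfrac12\Delta^2a\,f^2\Big]dx,
\]
where the derivatives of $a$ are evaluated at $x-y$. If $a$ is replaced by $|x|^2/2$, this expression equals $2G(f)$. We also put
\[
\Gc(f)=\int f(y)^2\,\Gc_y(f)\,dy,\qquad
\Dc(f)=\iint\frac{f(x)^2f(y)^2}{\langle x-y\rangle^7}\,dx\,dy .
\]
With $\mu(f)=\sup_z\int_{B(z,1)}f^2$, we have
\begin{equation}\label{D}
\mu(f)^2\lesssim\Dc(f)\lesssim M(f)\mu(f),\qquad
\|f\|_{10/3}^{10/3}\lesssim\mu(f)^{2/3}\|f\|_{H^1}^2 .
\end{equation}
The last bound is the sum of the Gagliardo--Nirenberg inequalities on unit balls. Thus, on bounded subsets of $H^1$, smallness of $\Dc$ implies smallness in $L^r$ for $2<r<6$.

\subsection{Coercivity properties}
In this subsection $f\ge0$ and $H(f)\le m$. In particular $\|f\|_{H^1}\lesssim1$, and no constant depends on $J$ or $y$.

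\begin{lemma}[Small functions]\label{lem-small}
Let $r_0=\max\{4,2p-4\}$. There is $\eta>0$ such that $\|f\|_{r_0}\le\eta$ implies $\Gc(f)\gtrsim J^{-1}\Dc(f)$.
\end{lemma}

\begin{proof}
By the last bound in \eqref{a1} and translation invariance, it suffices to prove
\begin{equation}\label{small1}
\int\big[2D^2a_L(\nabla f,\nabla f)+\Delta a_L\,P(f)\big]dx\ge0\qquad\text{for all }L\ge1 .
\end{equation}
Let $s=\max\{5,p+1\}$, so that $r_0=2(s-3)$. Since $q<p$, there are $\theta,c,C>0$ such that
\[
P(f)\ge cf^{q+1}-Cg^s,\qquad g=(f-\theta)_+ .
\]
By \eqref{aL}, inequality \eqref{small1} holds for small $\eta$ once we show that
\begin{equation}\label{small2}
\int\frac{g^s}{a_L}\,dx\lesssim\eta^{s-3}\int\Big[D^2a_L(\nabla f,\nabla f)+\frac{f^{q+1}}{a_L}\Big]dx .
\end{equation}

Fix $z\in\R^3$ and choose orthonormal coordinates whose third axis contains $z$. For $x\in B(z,2)$ we have $a_L(x)\sim a_L(z)$ and $|z\times v|\le|x\times v|+2L|v|$. Hence \eqref{aL} gives
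\[
D^2a_L(x)(v,v)\gtrsim\frac{v_1^2+v_2^2}{a_L(z)} .
\]
Let $h=\chi g$, where $\chi$ is a standard cutoff supported in $B(z,2)$ and equal to $1$ on $B(z,1)$. The Sobolev inequality, after dilating each coordinate separately, gives $\|h\|_6^3\lesssim\prod_k\|\partial_kh\|_2$. Since $\|\partial_3h\|_2\lesssim1$ and $g^2\lesssim f^{q+1}$,
\[
\int_{B(z,1)}g^s\le\|h\|_{r_0}^{s-3}\|h\|_6^3
\lesssim\eta^{s-3}\int_{B(z,2)}\big(|\partial_1f|^2+|\partial_2f|^2+f^{q+1}\big).
\]
Dividing by $a_L(z)$ and integrating in $z$, we obtain \eqref{small2}.
\end{proof}

\begin{lemma}[Away from the ground states]\label{lem-large}
Let $\nu,\eps>0$. There is $c>0$ such that, for all large $J$, the conditions $H(f)\le m-\nu$ and $\Dc(f)\ge\eps$ imply $\Gc(f)\ge c$.
\end{lemma}

\begin{proof}
Put $\ell=J^{2/3}$. Let $0\le\chi\le1$ be a Lipschitz function equal to $1$ on $B(0,\ell)$, supported in $B(0,\ell+\sqrt\ell)$, with $|\nabla\chi|\lesssim J^{-1/3}$. For $f_z=\chi(\cdot-z)f$ we have $H(f_z)\le H(f)+CJ^{-1/3}\le m-\frac\nu2$. By \eqref{coer},
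\[
G(f_z)\ge\delta A(f_z)\qquad\text{for all }z\in\R^3 .
\]
Multiply this by $|B(0,\ell)|^{-1}\psi(z-y)$ and integrate in $z$. By \eqref{a2}, for $r\in\{2,q+1,p+1\}$,
\[
|B(0,\ell)|^{-1}\int\psi(z-y)\chi(x-z)^r\,dz=\psi(x-y)+O(J^{-1/3}).
\]
The terms containing $\nabla\chi$ contribute $O(J^{-1/3})$ as well. Therefore
\[
\int\psi(x-y)\big(|\nabla f|^2+\tfrac32P(f)\big)dx\ge\frac\delta{q+1}\int\psi(x-y)f^{q+1}dx-CJ^{-1/3}.
\]
By \eqref{a2} and $\Delta^2a\le0$, the quantity $\Gc_y(f)$ is at least twice the left-hand side minus $CJ^{-1}$. Since $\psi\ge\frac12$ on $B(0,2)$,
\[
\Gc(f)\ge\frac\delta{q+1}\iint_{|x-y|\le2}f(y)^2f(x)^{q+1}\,dx\,dy-CJ^{-1/3}.
\]
By \eqref{D}, some unit ball carries mass $\gtrsim\eps$. By H\"older's inequality the double integral is then $\gtrsim\eps^{(q+3)/2}$.
\end{proof}

\begin{lemma}[Near the ground states]\label{lem-near}
Let $p<5$ and $0<M_0<2m/\omega$. There are $\nu,d_0,C>0$ such that the following holds for all large $J$. If $M(f)=M_0$, $S(f)\le m$ and $H(f)>m-\nu$, then
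\[
\Dc(f)\ge d_0,\qquad m-S(f)\le CG(f)^2,\qquad\Gc(f)\ge M_0G(f).
\]
\end{lemma}

\begin{proof}
Put $g=G(f)$, so that $0\le g\le\beta_p\nu$. By Lemma \ref{lem-comp}, for small $\nu$ we have $\Dc(f)\ge d_0$, and $(K,A,B)(f)$ lies in a fixed compact subset of $(0,\infty)^3$. Then \eqref{Psi1} and \eqref{Psi2} give
\begin{equation}\label{near1}
0\le\Psi(f)+\tfrac\omega2M_0-m\le S(f)-m+Cg^2\le Cg^2 .
\end{equation}
This contains the second claim.

Fix $y$ and let $Y(x)=\nabla a(x-y)-(x-y)$. By \eqref{a1},
\[
|\nabla Y(x)|+|\nabla^2Y(x)|\lesssim\sigma(x-y),\qquad\sigma(x):=\min\{1,\langle x\rangle/J\}.
\]
For $|s|\le\frac12$ the map $\Phi_s(x)=x+sY(x)$ is a diffeomorphism of $\R^3$. Let $j_s$ be its Jacobian, and define $f^s$ by $f^s\circ\Phi_s=j_s^{-1/2}f$. Then $M(f^s)=M_0$ and
\[
K(f^s)=\int\big|(D\Phi_s)^{-T}\big(\nabla f-\tfrac12f\nabla\log j_s\big)\big|^2,\qquad
\int(f^s)^{r+1}=\int j_s^{-\frac{r-1}2}f^{r+1}.
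\]
Hence $(K,A,B)(f^s)$ is smooth in $s$, and its first two derivatives are $O(\tau_y)$, where
\[
\tau_y=\int\sigma(x-y)\big(|\nabla f|^2+f^2+f^{q+1}+f^{p+1}\big)dx\lesssim1 .
\]
Differentiating these formulas and integrating by parts once, we find
\begin{equation}\label{near2}
\frac d{ds}E(f^s)\Big|_{s=0}=-\tfrac12\big(\Gc_y(f)-2g\big).
\end{equation}

Consider $\Gamma(s)=\Psi(f^s)+\frac\omega2M_0-m$. By \eqref{Psi1} and \eqref{near1}, $\Gamma\ge0$ and $\Gamma(0)\le Cg^2$. Moreover $|\Gamma''|\lesssim\tau_y$ on a fixed interval $[-s_0,s_0]$. Taylor's formula for $\Gamma(\pm s)$ gives
\[
|\Gamma'(0)|\lesssim g^2/s+\tau_ys,\qquad0<s\le s_0 .
\]
Choose $s=s_0g/(g+\sqrt{\tau_y})$, or let $s\to0$ if $g=0$. We get $|\Gamma'(0)|\lesssim g(g+\sqrt{\tau_y})$. By \eqref{Psi1} and \eqref{Psi2}, $\Gamma'(0)$ differs from \eqref{near2} by $O(g\tau_y)$. Thus
\[
|\Gc_y(f)-2g|\lesssim g\,(g+\sqrt{\tau_y}).
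\]
Integrating against $f(y)^2dy$, we arrive at
\[
\Gc(f)\ge2M_0g-Cg\Big[g+\Big(\int f(y)^2\tau_y\,dy\Big)^{1/2}\Big].
\]
The bracket tends to $0$, uniformly in $f$, as $\nu\to0$ and $J\to\infty$. Indeed, it is invariant under translations of $f$. Along any sequence we may therefore assume, by Lemma \ref{lem-comp}, that $f$ converges in $H^1$, while $\sigma\to0$ pointwise and boundedly. The third claim follows.
\end{proof}

\subsection{An interaction Morawetz estimate}
Let $u$ be as in Theorem \ref{thm-decay}, and put $f=|u|$ and $\rho=f^2$. Let $w=\ima(\bar u\nabla u)/|u|$ where $u\ne0$, and $w=0$ elsewhere. Almost everywhere,
\[
\rea(\partial_ku\,\partial_l\bar u)=\partial_kf\,\partial_lf+w_kw_l .
\]
Consequently $H(f)\le H(u)\le m$, $G(f)\ge0$, and
\begin{equation}\label{split}
S(f)=S(u_0)-\tfrac12\|w\|_2^2 .
\end{equation}
We define the interaction action
\[
\Mc(t)=\iint\rho(y)\,\nabla a(x-y)\cdot(fw)(x)\,dx\,dy .
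\]
It satisfies $|\Mc|\lesssim_J\|w\|_2\lesssim1$.

\begin{proposition}\label{prop-mor}
There are $J,c,d_0>0$ such that at each time $t\ge0$ at least one of the following holds:
\begin{itemize}
\item[(1)] $\Mc'\ge c\,\Dc(f)$;
\item[(2)] $S(u_0)=m$, $\Dc(f)\ge d_0$, and $\Mc'\ge c\,(G(f)+\|w\|_2)$.
\end{itemize}
In particular $\Mc$ is bounded and non-decreasing on $[0,\infty)$.
\end{proposition}

\begin{proof}
The local conservation laws are
\begin{equation}\label{cons}
\begin{aligned}
\partial_t\rho&=-2\dive(fw),\\
\partial_t(fw_k)&=-2\sum_l\partial_l(\partial_kf\,\partial_lf+w_kw_l)+\tfrac12\partial_k\Delta\rho-\partial_kP(f).
\end{aligned}
\end{equation}
We integrate by parts and symmetrize the terms containing $w$. With $U=f(y)w(x)-f(x)w(y)$, the result is
\[
\Mc'=\Gc(f)+\iint D^2a(x-y)(U,U)\,dx\,dy\ge\Gc(f).
\]
Since the derivatives of $a$ are bounded, the usual regularization justifies this identity for $H^1$ solutions.

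If $S(u_0)<m$, put $\nu=m-S(u_0)$; then $H(f)\le m-\nu$ at all times. If $S(u_0)=m$, take $\nu$ and $d_0$ from Lemma \ref{lem-near} with $M_0=M(u_0)$. This is allowed because $\frac\omega2M(u_0)<H(u_0)\le m$.

Next choose $\eps>0$ such that, for $t\ge0$, the condition $\Dc(f)\le\eps$ implies $\|f\|_{r_0}\le\eta$. For $p<5$ we have $r_0<6$, and this is possible by \eqref{D}. For $p=5$, suppose that $\Dc(f(t_n))\to0$. Then $t_n\to\infty$, because $\Dc(f(t))$ is continuous and positive, and $\|u(t_n)\|_6\to0$ by \eqref{D} and Lemma \ref{lem-noconc}. So $\eps$ exists in this case too.

Finally fix $J$ large. If $\Dc(f)\le\eps$, Lemma \ref{lem-small} gives (1). If $\Dc(f)>\eps$ and $H(f)\le m-\nu$, Lemma \ref{lem-large} gives (1), since $\Dc(f)\le M(u_0)^2$. In the remaining case, Lemma \ref{lem-near} and \eqref{split} give $\|w\|_2\lesssim G(f)$ and (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm-decay}}
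Global existence was shown in Lemma \ref{lem-inv}, and (a) and (b) exclude each other. We proceed in three steps. The constant $c>0$ may decrease from line to line.

\medskip
\noindent{\bf Step 1. The dichotomy.}
By \eqref{cons}, the function $d(t)=\Dc(f(t))$ is Lipschitz. If $S(u_0)<m$, Proposition \ref{prop-mor} gives $\int_0^\infty d\,dt<\infty$, so $d(t)\to0$.

If $S(u_0)=m$, it gives $\int_{\{t\geq0:\,d<d_0\}}d\,dt<\infty$. Hence $d(t)$ has no limit point in $(0,d_0)$ as $t\to\infty$. The set of limit points is an interval, so either $d(t)\to0$ or $\liminf d(t)\ge d_0$.

If $d(t)\to0$, then (a) follows from \eqref{D} and, for $p=5$, from Lemma \ref{lem-noconc}. We assume from now on that $p<5$, $S(u_0)=m$ and $\liminf d(t)\ge d_0$.

\medskip
\noindent{\bf Step 2. Convergence of the modulus.}
Since $G(f)$ and $\|w\|_2$ are bounded, both cases of Proposition \ref{prop-mor} now give, for large $t$,
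\[
\Mc'\gtrsim G(f)+\|w\|_2\gtrsim|\Mc| .
\]
As $\Mc$ is bounded, it must be non-positive for large $t$, and it decays exponentially. Therefore
\begin{equation}\label{exp}
\int_t^\infty\big(G(f)+\|w\|_2\big)\,ds\lesssim e^{-ct}.
\end{equation}
By \eqref{cons}, $\|\partial_t\rho\|_{H^{-2}}\lesssim\|fw\|_{3/2}\lesssim\|w\|_2$. So $\rho(t)$ converges exponentially fast in $H^{-2}$. It is also bounded in $W^{1,3/2}\subset H^{1/2}$, and hence it converges exponentially fast in $L^2$. Write the limit as $Q^2$ with $Q\ge0$. From $|f-Q|^2\le|\rho-Q^2|$ and the $H^1$ bound we get $Q\in H^1$ and
\begin{equation}\label{modulus}
\|f(t)-Q\|_r\lesssim e^{-c_rt},\qquad2<r<6,
\end{equation}
with $c_r>0$.

By \eqref{exp} there are $t_n\to\infty$ along which $G(f)+\|w\|_2\to0$. Then $H(f(t_n))\to m$ by \eqref{split}. By Lemma \ref{lem-comp}, translates of a subsequence of $f(t_n)$ converge in $H^1$ to a ground state. By \eqref{modulus} the translations are bounded. Thus $Q$ is a ground state and $M(Q)=M(u_0)$.

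\medskip
\noindent{\bf Step 3. Convergence of the phase.}
Let $V(f)=f^{q-1}-f^{p-1}$ and $\mathcal L=-\Delta+\omega+V(Q)$. By \eqref{ell} and elliptic regularity, $Q$ is bounded and vanishes at infinity, so the essential spectrum of $\mathcal L$ is $[\omega,\infty)$. Since $\mathcal LQ=0$ and $Q\ge0$, zero is the lowest eigenvalue and it is simple. Hence $\langle\mathcal L\phi,\phi\rangle\gtrsim\|\phi\|_{H^1}^2$ for $\phi\perp Q$.

Write $u=\gamma(t)Q+R(t)$ with $R\perp Q$. Then
\[
\langle\mathcal LR,R\rangle=\langle\mathcal Lu,u\rangle=2m-2A(f)+2B(f)+\int V(Q)f^2 .
\]
The right-hand side is a locally Lipschitz function of $f\in L^{q+1}\cap L^{p+1}$, and it vanishes at $f=Q$. By \eqref{modulus}, $\|R\|_{H^1}\lesssim e^{-ct}$. Since $M(u)=M(Q)$, it follows that $|\gamma|\to1$. Pairing \eqref{NLS} with $Q$ gives
\[
(i\gamma'+\omega\gamma)M(Q)=\big\langle(V(f)-V(Q))u,Q\big\rangle=O(e^{-ct}).
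\]
Here we used \eqref{modulus} and the bound $|f^{s-1}-Q^{s-1}|fQ\lesssim|f-Q|(f+Q)^s$ for $s>1$. So $e^{-i\omega t}\gamma(t)$ converges exponentially fast to some $e^{i\theta}$, which proves (b). \qed

\section{Energy scattering}

Part (i) of Theorem \ref{thm-scat} is Proposition \ref{prop-crit}. In this section $q<\frac73$, and we write $\beta=\beta_q<2$. Note that $\beta>1$ exactly when $q>\frac53$. For $\varphi\in\mathcal S(\R^3)$,
\begin{equation}\label{weak}
\frac d{dt}\langle e^{-it\Delta}u,\varphi\rangle=-i\langle F(u),e^{it\Delta}\varphi\rangle .
\end{equation}
The function $F_s(u)$ is bounded in $L^1$ if $s\ge2$, and in $L^{2/s}$ if $s<2$. By the dispersive estimate,
\begin{equation}\label{disp}
|\langle F_s(u),e^{it\Delta}\varphi\rangle|\le C_\varphi\,t^{-\min\{\beta_s,3/2\}},\qquad s\in\{q,p\},
\end{equation}
uniformly for $u_0\in\Bc^+_\omega$. For $t>0$ we use the pseudoconformal change of variables
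\[
u(t,x)=(2it)^{-3/2}e^{\frac{i|x|^2}{4t}}h\Big(t,\frac x{2t}\Big),
\qquad\text{that is,}\qquad
h=\Fc\big(e^{\frac{i|x|^2}{4t}}e^{-it\Delta}u\big).
\]
It gives $\|u\|_{s+1}^{s+1}=(2t)^{-\beta_s}\|h\|_{s+1}^{s+1}$ and
\begin{equation}\label{eqh}
i\partial_th=-\frac1{4t^2}\Delta h+(2t)^{-\beta}F_q(h)-(2t)^{-\beta_p}F_p(h).
\end{equation}

\subsection{Data of finite variance}
Let $1<\beta<2$ and $|x|u_0\in L^2$, and assume (a). The finite variance is preserved by the flow, and $\|\nabla h\|_2=\|(x+2it\nabla)u\|_2$.

\medskip
\noindent{\bf Step 1. The rate of decay.}
Let $Z(t)=\frac1{8t^2}\|\nabla h\|_2^2+A(u)-B(u)$. The virial identity $\frac{d^2}{dt^2}\|xu\|_2^2=8G(u)$, see \cite{Caz}, is equivalent to the pseudoconformal law
\[
(t^2Z)'=t\,\big[(2-\beta)A(u)+(\beta_p-2)B(u)\big].
\]
By (a), $A(u)$ and $B(u)$ tend to $0$, and hence so does $Z$. Now $\|u\|_6\lesssim t^{-1}\|\nabla h\|_2$. With $\vartheta=\frac{5-p}{5-q}$ and $\delta=2-2\vartheta>0$, H\"older's inequality gives
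\[
B(u)\lesssim A(u)^\vartheta\|u\|_6^{6(1-\vartheta)}\lesssim(Z+B(u))^{1+\delta}.
\]
For large $t$ we deduce that $B(u)\le Z$ and $B(u)\lesssim Z^{1+\delta}$. Since $A(u)\le Z+B(u)$,
\[
tZ'\le-\beta Z+CZ^{1+\delta}.
\]
This gives first $Z\lesssim t^{-\beta/2}$. Then $Z^\delta/t$ is integrable, so $Z\lesssim t^{-\beta}$. Therefore, for $t\ge1$,
\begin{equation}\label{rate}
\|\nabla h\|_2\lesssim t^{1-\frac\beta2},\qquad\|h\|_{q+1}\lesssim1,\qquad
\|h\|_{p+1}^{p+1}\lesssim t^{\beta_p-\beta}.
\end{equation}

\medskip
\noindent{\bf Step 2. Convergence in $L^2$.}
We argue as in \cite{TY}. Let $1\le t_1<t_2$. By conservation of mass, \eqref{eqh} and \eqref{rate},
\begin{align*}
\|h(t_2)-h(t_1)\|_2^2&=-2\rea\int_{t_1}^{t_2}\langle\partial_th(t),h(t_1)\rangle\,dt\\
&\lesssim\int_{t_1}^\infty\Big[t^{-1-\frac\beta2}t_1^{1-\frac\beta2}+t^{-\beta}
+t^{-\beta}\Big(\frac{t_1}t\Big)^{\frac{\beta_p-\beta}{p+1}}\Big]dt\lesssim t_1^{1-\beta}.
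\end{align*}
So $h(t)\to h_\infty$ in $L^2$, and $e^{-it\Delta}u(t)\to u_+:=\Fc^{-1}h_\infty$ in $L^2$.

\medskip
\noindent{\bf Step 3. Convergence in $H^1$.}
As in \cite{BGTV}, it remains to control the second moment of $h$. Let $\zeta_R(y)=(|y|-R)_+$. By \eqref{eqh} and \eqref{rate},
\[
\Big|\frac d{dt}\|\zeta_Rh\|_2^2\Big|
=\frac1{t^2}\Big|\int\zeta_R\nabla\zeta_R\cdot\ima(\bar h\nabla h)\Big|
\lesssim t^{-1-\frac\beta2}\|\zeta_Rh\|_2 .
\]
Hence $\sup_{t\ge T}\|\zeta_Rh(t)\|_2\le\|\zeta_Rh(T)\|_2+CT^{-\beta/2}$. Taking $T$ large and then $R$ large, we see that $|y|h(t)\to|y|h_\infty$ in $L^2$. We also have $\|\nabla u-\frac{ix}{2t}u\|_2=\frac1{2t}\|\nabla h\|_2\to0$. Thus
\[
\lim_{t\to\infty}\|\nabla u(t)\|_2=\lim_{t\to\infty}\||y|h(t)\|_2=\|\nabla u_+\|_2 .
\]
Weak convergence in $H^1$ and convergence of the norms give $e^{-it\Delta}u(t)\to u_+$ in $H^1$.

\subsection{Generic data}
Let $1<\beta<2$ and $u_0\in\Ac^+_\omega$. By \eqref{weak} and \eqref{disp}, $e^{-it\Delta}u(t)$ has a weak limit $u_+$ in $H^1$. For each $\varphi\in\mathcal S$, the convergence
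\[
\langle e^{-it\Delta}u(t),\varphi\rangle\to\langle u_+,\varphi\rangle
\]
is uniform in $u_0\in\Ac_\omega^+$. For fixed $t$ the left-hand side is continuous in $u_0$, by the local theory (for $p=5$ see Lemma \ref{lem-gwp}). So $\langle u_+,\varphi\rangle$ is continuous in $u_0$. It follows that
\[
\|u_+\|_{H^1}=\sup\{|\langle u_+,\varphi\rangle|:\varphi\in\mathcal S,\ \|\varphi\|_{H^{-1}}\le1\}
\]
is a lower semicontinuous function of $u_0$.

By Theorem \ref{thm-decay}, $K(u(t))\to2E(u_0)$. Expanding the square, we get
\[
\mathfrak d(u_0):=\lim_{t\to\infty}\|e^{-it\Delta}u(t)-u_+\|_{H^1}^2=M(u_0)+2E(u_0)-\|u_+\|_{H^1}^2 .
\]
Thus $\mathfrak d$ is upper semicontinuous, and the sets $\{\mathfrak d<1/n\}$ are open. Their intersection is the set of data which scatter forward in time. The same holds for negative times. Both sets contain all data of finite variance, and these are dense in the open set $\Ac_\omega^+$. This completes the proof of (ii).

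\begin{remark}
With \cite{Vis} in place of Theorem \ref{thm-decay} and \cite{BGTV} in place of the previous subsection, the same argument applies to $i\partial_tu+\Delta u=|u|^{q-1}u$ with $\frac53<q<\frac73$. Its scattering data form a dense $G_\delta$ subset of $H^1(\R^3)$.
\end{remark}

\subsection{Long-range perturbations}
Let $\beta\le1$, and suppose that $e^{-it\Delta}u(t)\to u_+$ in $L^2$. Then $u_+\ne0$ by conservation of mass, and $F_q(h(t))\to F_q(\Fc u_+)$ in $L^{2/q}$. Choose $\varphi\in\mathcal S$ with $\langle F_q(\Fc u_+),\Fc\varphi\rangle=1$. Then
\[
\langle F_q(u),e^{it\Delta}\varphi\rangle
=(2t)^{-\beta}\big\langle F_q(h),\Fc(e^{\frac{i|x|^2}{4t}}\varphi)\big\rangle
=(2t)^{-\beta}(1+o(1)).
\]
The contribution of $F_p$ to \eqref{weak} is integrable by \eqref{disp}. Hence $\langle e^{-it\Delta}u,\varphi\rangle$ is unbounded, a contradiction. This proves (iii) and completes the proof of Theorem \ref{thm-scat}. \qed

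\appendix
\section{The energy-critical endpoint}\label{app}

Here $p=5$ and $u_0\in\Ac_\omega^+$. Let $E_c(\phi)=\frac12K(\phi)-\frac16\|\phi\|_6^6$, so that $m=E_c(W)$.

\begin{theorem}[Su and Zhao {\cite[Theorem 1.1]{SZ}}]\label{thm-SZ}
If $v_0\in\dot H^1(\R^3)$, $E_c(v_0)<E_c(W)$ and $K(v_0)<K(W)$, then the solution to $i\partial_tv+\Delta v=-|v|^4v$ with $v(0)=v_0$ is global and belongs to $L^{10}_{t,x}(\R\times\R^3)$.
\end{theorem}

For each $E_0<E_c(W)$, the $L^{10}_{t,x}$ norm is bounded uniformly over such data with $E_c(v_0)\le E_0$. This is the standard consequence of the profile decomposition \cite{Ker,KM}. Indeed, for a sequence of such data, $K$ and $E_c$ decouple along the decomposition, and $E_c\ge K/3$ on every piece. Every nonlinear profile is therefore covered by Theorem \ref{thm-SZ}, and the stability theory bounds the sequence of solutions.

\begin{lemma}\label{lem-gwp}
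The solution to \eqref{NLS} is global, and $\sup_t\|u\|_{X([t,t+1])}$ is bounded in terms of $S(u_0)$. For each $t$, the map $u_0\mapsto u(t)$ is continuous from $\Ac_\omega^+$ to $L^2$.
\end{lemma}

\begin{proof}
On the lifespan we have $E_c(u(t))\le S(u_0)<E_c(W)$ and $\frac13K(u(t))\le H(u(t))<\frac13K(W)$. By \eqref{N1} and the uniform bound above, Lemma \ref{lem-boot} applies with $e=F_q(u)$ on every subinterval of the lifespan whose length is small in terms of $S(u_0)$. A finite $X$ norm excludes blow-up \cite{TVZ}, so the first two claims follow. The last one follows from these bounds and the $L^2$ Strichartz estimates for the difference of two solutions.
\end{proof}

\begin{lemma}\label{lem-noconc}
Let $q>\frac53$. If $t_n\to\infty$ and $\|u(t_n)\|_4\to0$, then $\|u(t_n)\|_6\to0$.
\end{lemma}

\begin{proof}
Suppose not, and pass to a subsequence. Let $P_N$ be the Littlewood--Paley projections. By the refined Sobolev inequality \cite{GMO},
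\[
\|\phi\|_6\lesssim\|\nabla\phi\|_2^{1/3}\sup_N\big(N^{-1/2}\|P_N\phi\|_\infty\big)^{2/3},
\]
there are $N_n$ and $x_n$ with $|P_{N_n}u(t_n,x_n)|\gtrsim N_n^{1/2}$. Bernstein's inequality and $\|u(t_n)\|_4\to0$ force $\lambda_n:=1/N_n\to0$. Put
\[
u_n(t,x)=\lambda_n^{1/2}u(t_n+\lambda_n^2t,\,x_n+\lambda_nx).
\]
These functions are bounded in $L^\infty_t\dot H^1_x$, and $\partial_tu_n$ is bounded in $L^\infty_tH^{-1}_{\rm loc}$. Along a subsequence, $u_n(t)\to v(t)$ for every $t$, weakly in $\dot H^1$ and strongly in $L^2_{\rm loc}$. Moreover $v(0)\ne0$.

By Lemma \ref{lem-gwp}, on $[-\lambda_n^{-2},0]$ the norms of $u_n$ in $L^{10}_{t,x}$ and of $\nabla u_n$ in $L^{10}_tL^{30/13}_x$ are bounded. Hence $\nabla F_5(u_n)$ is bounded in $L^2_tL^{6/5}_x$ there. The same bounds hold for $v$ on $(-\infty,0]$. We claim that
\begin{equation}\label{nowaste}
v(t)=i\int_{-\infty}^te^{i(t-s)\Delta}F_5(v(s))\,ds,\qquad t\le0 .
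\end{equation}

Fix $t\le0$, $0<\eta<\frac12$, and $\varphi$ with $\Fc\varphi\in C_c^\infty(\R^3\setminus\{0\})$. Set $s_n=t_n+\lambda_n^2t$ and $\varphi_n=\lambda_n^{-5/2}\varphi((\cdot-x_n)/\lambda_n)$. Duhamel's formula gives
\[
\langle u_n(t),\varphi\rangle=\langle e^{is_n\Delta}u_0,\varphi_n\rangle
-i\int_0^{s_n}\langle F(u(s)),e^{i(s-s_n)\Delta}\varphi_n\rangle\,ds .
\]
The first term tends to $0$, because $\varphi_n$ is bounded in $\dot H^{-1}$ and has frequencies $\sim N_n\to\infty$.

As $q>\frac53$, there is $b\in(1,\frac65)$ with $qb\ge2$, and $F(u)$ is bounded in $L^b$. By the dispersive estimate, the integral over $[0,s_n-\eta]$ is
\[
\lesssim\lambda_n^{\frac3b-\frac52}\int_\eta^\infty\tau^{\frac32-\frac3b}\,d\tau\longrightarrow0 .
\]
On $[s_n-\eta,s_n]$, the contribution of $F_q$ is $O(\eta^{\frac{5-q}{2(q+1)}})$, by \eqref{N1} and the Strichartz estimates. The contribution of $F_5$ equals
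\[
i\int_{t-\eta\lambda_n^{-2}}^t\langle F_5(u_n(s)),e^{i(s-t)\Delta}\varphi\rangle\,ds .
\]
The part of this integral with $s\le t-T$ is $O(T^{-1/2})$, uniformly in $n$. This follows from the bound on $\nabla F_5(u_n)$ and from $\|e^{i\tau\Delta}\nabla\Delta^{-1}\varphi\|_6\lesssim|\tau|^{-1}$. On $[t-T,t]$ we can pass to the limit, since $F_5(u_n(s))\rightharpoonup F_5(v(s))$ in $L^{6/5}$. Letting $n\to\infty$, and then $T\to\infty$ and $\eta\to0$, we obtain \eqref{nowaste}.

Split $(-\infty,0]$ into finitely many intervals on which $\|v\|_{L^{10}_{t,x}}$ is small. On the leftmost one, \eqref{nowaste} and the Strichartz estimates give
\[
\|\nabla v\|_{L^{10}_tL^{30/13}_x}\lesssim\|v\|_{L^{10}_{t,x}}^4\|\nabla v\|_{L^{10}_tL^{30/13}_x},
\]
so $v=0$ there. By induction $v=0$ on all of them. Then \eqref{nowaste} gives $v(0)=0$, a contradiction.
\end{proof}

\end{document}
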